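# A Short Proof of the Structure Theorem for the Terwilliger Algebra of an Almost-Bipartite P- and Q-polynomial Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a Terwilliger algebra of an almost-bipartite P- and Q-polynomial association scheme. Caughman, MacLean and Terwilliger showed that every irreducible $T$-module is thin and dual thin, and is determined up to isomorphism by its dual endpoint and diameter. They also gave the action of $T$ on two bases, and a recurrence for the multiplicities. We give a short proof of these results that assumes only textbook facts about association schemes. A sign argument locates the top of a module. One identity then yields thinness, the intersection matrix and the isomorphism class. The multiplicities follow from the fact that each primitive idempotent has constant diagonal.

## 1 Introduction

Terwilliger [10] attached to each vertex of a commutative association scheme a semisimple matrix algebra $T$. In general the intersection numbers of the scheme do not determine $T$, even if the scheme is P- and Q-polynomial. Caughman [3] described the irreducible $T$-modules of the bipartite P- and Q-polynomial schemes. Caughman, MacLean and Terwilliger [4] treated the almost-bipartite case, and proved that there the intersection numbers do determine $T$. Their results were used by Lang and Terwilliger [8] to classify these schemes for diameter at least 4. The purpose of this article is to simplify the proof in [4].

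The results to be proved are as follows. Let $Y$ be an almost-bipartite P- and Q-polynomial scheme with $D\ge3$ classes. Let $W$ be an irreducible $T$-module with endpoint $r$, dual endpoint $t$ and diameter $d$. Then $r+d=D$ (Lemma 3.2), and $W$ is thin and dual thin (Theorem 4.2). The generators of $T$ act on two bases of $W$ by explicit matrices (Theorems 4.2, 5.2). The pair $(t,d)$ determines $W$ up to isomorphism (Theorem 6.1). The multiplicities of the irreducible modules can be computed recursively from the intersection numbers (Theorems 7.1, 7.4).

The argument is simpler than that of [4] in three ways.

First, [4] relies on two theorems from Collins's study of almost-bipartite graphs and their antipodal covers [5, Theorems 14.3, 15.2]. We obtain what is needed from both by conjugating one equation by a diagonal sign matrix.

Second, [4] proves thinness, solves one family of linear systems for the intersection numbers of $W$, feeds the answer into a second family for the dual intersection numbers, and builds the isomorphism from the latter. Here thinness, the intersection numbers and the isomorphism all come from the identity (7).

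Third, the multiplicities are found in [4] from the dual intersection numbers, a trace formula from [7] and an inequality from [3]. We need none of these: it is enough to take the trace of $E_i^*E_j$.

Thus Sections 3, 4, Theorem 6.1(i)–(iv) and Theorem 7.1 already determine the structure of $T$. To obtain the results of [4] in full, we also derive their dual intersection numbers (Section 5) and their form of the recurrence (Theorem 7.4). We do not repeat their evaluation of these formulas in terms of the parameters $q,s$ [4, Section 15, Example 16.9].

Several ingredients come from earlier work. The starting vector in Theorem 4.2, and the use of two relations to separate two neighbouring subconstituents, are those of [4, Section 10]; compare [3]. Nomura and Terwilliger [9, Section 4] use the same device for totally bipartite tridiagonal pairs, where they obtain a basis and the action on it together. The three test vectors in Section 5 and the trace in Theorem 7.4 are taken from [4]. Lemma 3.2 is a module version of the known fact that an almost-bipartite distance-regular graph has no pair of opposite eigenvalues; see van Dam and Fiol [6, Section 3]. No result of [3]–[10] is assumed below.

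## 2 P- and Q-Polynomial Schemes and their $T$-Modules

In this section we fix notation and list the standard facts that we use; see [1, Chapters II, III] or [2, Chapter 2].

Let $Y=(X,\{R_i\}_{0\le i\le D})$ be a symmetric association scheme. Write $A_i$ for its associate matrices, $E_i$ for its primitive idempotents, $k_i$ for its valencies, and $m_i=\operatorname{rank}E_i$. Every diagonal entry of $E_i$ equals $m_i/|X|$. The Krein parameters are defined by the entrywise product $E_i\circ E_j=|X|^{-1}\sum_h q^h_{ij}E_h$, and $m_hq^h_{ij}$ is symmetric in $h,i,j$.

Fix $x\in X$. Define diagonal matrices $E_i^*,A_i^*$ by
$$(E_i^*)_{yy}=(A_i)_{xy},\qquad (A_i^*)_{yy}=|X|(E_i)_{xy}\qquad(y\in X).$$
Then $A_0=A_0^*=I$ and $A_i^*A_j^*=\sum_h q^h_{ij}A_h^*$. Any of these matrices with a subscript outside $\{0,\dots,D\}$ is understood to be zero. Each of the families $\{E_i\}$, $\{E_i^*\}$ consists of real symmetric, mutually orthogonal idempotents with sum $I$. The *Terwilliger algebra* $T$ is the complex algebra generated by the two families.

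Assume that $Y$ is P- and Q-polynomial for the given orderings, and put $A=A_1$, $A^*=A_1^*$. Then
$$A=\sum_{i=0}^D\theta_iE_i,\qquad A^*=\sum_{i=0}^D\theta_i^*E_i^*,$$
where the $\theta_i$ are real and distinct, as are the $\theta_i^*$. In particular $A,A^*$ generate $T$. For $0\le i\le D$,
$$AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1},\tag{1}$$
$$A^*A_i^*=b^*_{i-1}A^*_{i-1}+a^*_iA^*_i+c^*_{i+1}A^*_{i+1},\tag{2}$$
where $b_{i-1},c_i,b^*_{i-1},c^*_i$ are nonzero for $1\le i\le D$.

Since $R_i$ is the distance-$i$ relation of the graph $(X,R_1)$, we have $E_i^*AE_j^*=0$ if $|i-j|>1$, and $E_i^*AE_i^*=0$ if $a_i=0$. Dually, $q^h_{ij}=0$ if one index exceeds the sum of the other two. The sum of the squares of the entries of $E_iA_h^*E_j$ is
$$\operatorname{tr}(E_iA_h^*E_jA_h^*)=|X|^2\big(E_h(E_i\circ E_j)E_h\big)_{xx}=m_hq^h_{ij}.\tag{3}$$
So $E_iA_h^*E_j=0$ whenever $q^h_{ij}=0$. In particular $E_iA^*E_j=0$ if $|i-j|>1$.

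A *$T$-module* is a $T$-invariant subspace of $V=\mathbb C^X$. Since $A,A^*$ are Hermitian, $V$ is an orthogonal direct sum of irreducible $T$-modules. Let $W$ be an irreducible $T$-module. Its *endpoint* $r$ is the least $i$ with $E_i^*W\ne0$, and its *diameter* $d$ is one less than the number of such $i$. It is *thin* if $\dim E_i^*W\le1$ for all $i$. Replacing $E_i^*$ by $E_i$ defines the *dual endpoint* $t$, the *dual diameter* $d^*$, and the term *dual thin*.

**2.1 Lemma** (cf. [10, Lemmas 3.9, 3.12])**.** *With the above notation, the following hold.*

1. *$E_i^*W\ne0$ exactly for $r\le i\le r+d$, and $E_{i+1}^*AE_i^*W\neq0$ for $r\le i<r+d$.*
2. *$E_iW\ne0$ exactly for $t\le i\le t+d^*$, and $E_{i+1}A^*E_iW\neq0$ for $t\le i<t+d^*$.*

*Proof.* If $i\ge r$ and $E_{i+1}^*AE_i^*W=0$, then $E_r^*W+\dots+E_i^*W$ is invariant under $A$ and $A^*$. It therefore equals $W$, so $E_j^*W=0$ for all $j>i$. This gives the first assertion. For the second, exchange the starred and unstarred matrices. $\Box$

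## 3 The Almost-Bipartite Condition

We now state the standing hypothesis, and show that every irreducible module reaches the last subconstituent.

**3.1 Definition.** Let $Y$, $x$, $T$ be as in Section 2, with $D\ge3$. Assume that $Y$ is *almost-bipartite*, that is, $a_0=\dots=a_{D-1}=0$ and $a_D\ne0$. Put $i^+=\min\{i+1,D\}$. To avoid boundary cases, choose any real numbers $\theta_{-1},\theta_{D+1}$, and any real number $\theta^*_{-1}\notin\{\theta^*_0,\dots,\theta_D^*\}$.

Under this hypothesis each block row of $A$ has at most two nonzero blocks:
$$E_i^*A=E_i^*AE_{i-1}^*+E_i^*AE_{i^+}^*\qquad(0\le i\le D).\tag{4}$$

**3.2 Lemma.** *In the setting of Definition 3.1, let $W$ be an irreducible $T$-module with endpoint $r$ and diameter $d$. Then $E_D^*AE_D^*W\ne0$. In particular $r+d=D$.*

*Proof.* Suppose $E_D^*AE_D^*W=0$, and let $S=\sum_i(-1)^iE_i^*$. Then $S^2=I$, and $SAS=-A$ on $W$ by (4). Since $a_i=0$ for $i<D$, induction using (1) gives $SA_iS=(-1)^iA_i$ on $W$ for $0\le i\le D$. Hence, on $W$, conjugation by $S$ multiplies the two sides of
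$$a_DA_D=AA_D-b_{D-1}A_{D-1}$$
by opposite signs. Both sides therefore vanish on $W$, so $A_DW=0$. Applying (1) for $i=D,D-1,\dots,1$ gives $A_{D-1}W=\dots=A_0W=0$. This is absurd, since $A_0=I$. The last assertion follows from Lemma 2.1. $\Box$

## 4 Thinness and the Intersection Matrix

In this section we prove that an irreducible module is thin by writing down the action of $A$ on it.

**4.1 Definition.** Let $\Lambda$ be the set of integer pairs $(r,t)$ with $0\le t\le r\le D$. For $(r,t)\in\Lambda$, define a tridiagonal matrix $B(r,t)$, with rows and columns indexed by $r,\dots,D$, by
$$B(r,t)_{ij}=\frac{\theta_t(\theta^*_{r^+}-\theta^*_\ell)+\theta_{t+1}(\theta_i^*-\theta_r^*)}{\theta_j^*-\theta_\ell^*}\qquad\text{if }\{j,\ell\}=\{i-1,i^+\}.\tag{5}$$
The entries with $j\notin\{i-1,i^+\}$ are zero. Note that $B(r,t)_{r,r^+}=\theta_t$, and that the choices made in Definition 3.1 have no effect on $B(r,t)$.

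**4.2 Theorem.** *In the setting of Definition 3.1, let $W$ be an irreducible $T$-module with endpoint $r$, dual endpoint $t$ and diameter $d$.*

*(i) $W$ is thin and dual thin, its dual diameter is $d$, and $(r,t)\in\Lambda$.*

*(ii) For $0\neq v\in E_tW$, the vectors $E_r^*v,\dots,E_D^*v$ form a basis of $W$. In this basis $A$ acts as $B(r,t)$ and $A^*$ acts as $\operatorname{diag}(\theta_r^*,\dots,\theta_D^*)$.*

*(iii) For $0\ne u\in E_r^*W$, the vectors $E_tu,\dots,E_{t+d}u$ form a basis of $W$.*

*Proof.* Since $A^*E_tW\subseteq E_tW+E_{t+1}W$, the matrix $(A-\theta_{t+1}I)A^*$ maps $E_tW$ into itself. Let $v\in E_tW$ be an eigenvector of this map, with eigenvalue $\mu$. Thus
$$Av=\theta_tv,\qquad AA^*v=\theta_{t+1}A^*v+\mu v.\tag{6}$$
For $0\le i\le D$ and $\{j,\ell\}=\{i-1,i^+\}$, equations (4) and (6) give
$$(\theta_j^*-\theta_\ell^*)\,E_i^*AE_j^*v=E_i^*A(A^*-\theta_\ell^*I)v=(\theta_{t+1}\theta_i^*-\theta_t\theta_\ell^*+\mu)\,E_i^*v.\tag{7}$$
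As $\theta_j^*\ne\theta_\ell^*$, the span of the vectors $E_i^*v$ is invariant under $A$. It is also invariant under $A^*$ and contains $v$, so it equals $W$. Hence $W$ is thin, and $E_r^*v,\dots,E_D^*v$ is a basis by Lemmas 2.1 and 3.2.

For $(i,j,\ell)=(r,r-1,r^+)$ the left side of (7) is zero, so $\mu=\theta_t\theta^*_{r^+}-\theta_{t+1}\theta_r^*$. With this value, (7) says that the matrix of $A$ has the entries (5).

This matrix is tridiagonal, and its subdiagonal entries are nonzero by Lemma 2.1. Hence, for $0\ne u\in E_r^*W$, the vectors $u,Au,\dots,A^du$ span $W$. They lie in the span of the $E_iu$, so the $E_iu$ span $W$ as well. Thus $W$ is dual thin, its dual diameter is $\dim W-1=d$, and (iii) holds by Lemma 2.1. Also $t\le D-d=r$, which completes (i). Finally, $v$ spans $E_tW$, so (ii) holds for every nonzero vector of $E_tW$. $\Box$

The matrix $B(r,t)$ is the *intersection matrix* of $W$. Its entries in row $r+i$ and columns $r+i-1$, $r+i$, $r+i+1$ are the numbers $c_i(W),a_i(W),b_i(W)$ of [4], and (5) covers all the cases of [4, Theorem 11.4]. Lemma 3.2 says that $a_d(W)\ne0$.

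## 5 Computation of the Dual Intersection Matrix

We next find the action of $A^*$ on the second basis. As in (7), we isolate an entry by inserting a polynomial that kills the other entries of its row.

**5.1 Definition.** Let $(r,t)\in\Lambda$ and $d=D-r$. Put $\delta=\theta^*_{r+1}-\theta^*_r$ if $d\ge1$, and $\varepsilon=\theta^*_{r+2}-\theta^*_{r+1}$ if $d\ge2$. Let $B^*(r,t)$ be the tridiagonal matrix, indexed by $t,\dots,t+d$, whose row sums all equal $\theta_r^*$ and whose off-diagonal entries are given, for $\{j,\ell\}=\{i-1,i+1\}$, by
$$B^*(r,t)_{ij}=\begin{cases}\dfrac{\delta\,\theta_i}{\theta_j-\theta_i}&\text{if } i\in\{t,t+d\},\\[3mm] \dfrac{\varepsilon(\theta_i^2-\theta_t^2)+\delta(\theta_t\theta_{t+1}-\theta_i\theta_\ell)}{(\theta_j-\theta_i)(\theta_j-\theta_\ell)}&\text{if } t<i<t+d.\end{cases}\tag{8}$$

**5.2 Theorem.** *In the basis of Theorem 4.2(iii), $A$ acts as $\operatorname{diag}(\theta_t,\dots,\theta_{t+d})$ and $A^*$ acts as $B^*(r,t)$.*

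*Proof.* The assertion about $A$ is clear. The matrix of $A^*$ is tridiagonal. Its row sums equal $\theta_r^*$, because $u=\sum_iE_iu$ and $A^*u=\theta_r^*u$. This settles the case $d=0$.

Let $d\ge1$ and $N=A^*-\theta^*_{r+1}I$. By (4) we have $Au\in E^*_{r+1}W$, so
$$Nu=-\delta u,\qquad NAu=0.$$
Let $t\le i\le t+d$ and $\{j,\ell\}=\{i-1,i+1\}$. In the first case of (8) we have $E_\ell u=0$, and therefore
$$(\theta_j-\theta_i)E_iA^*E_ju=E_iN(A-\theta_iI)u=\delta\theta_iE_iu,$$
as required.

The second case occurs only if $d\ge2$. Then $A^2u\in E_r^*W+E_{r+2}^*W$ by (4). Since $u$ spans $E_r^*W$, there is a scalar $\kappa$ with $NA^2u=\varepsilon A^2u+\kappa u$. Hence
$$(\theta_j-\theta_i)(\theta_j-\theta_\ell)E_iA^*E_ju=E_iN(A-\theta_iI)(A-\theta_\ell I)u=(\varepsilon\theta_i^2-\delta\theta_i\theta_\ell+\kappa)E_iu.$$
For $(i,j,\ell)=(t,t-1,t+1)$ the left side is zero, so $\kappa=\delta\theta_t\theta_{t+1}-\varepsilon\theta_t^2$. This gives (8). $\Box$

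The matrix $B^*(r,t)$ is the *dual intersection matrix* of $W$. Its entries in row $t+i$ are the numbers $c_i^*(W),a_i^*(W),b_i^*(W)$ of [4, Theorem 12.4].

**5.3 Corollary.** *Let $C$ be the intersection matrix or the dual intersection matrix of an irreducible $T$-module. Then $C_{i,i+1}C_{i+1,i}>0$ for any two consecutive indices $i,i+1$.*

*Proof.* The matrix $C$ represents a Hermitian operator in an orthogonal basis. Normalizing the basis leaves the product unchanged and makes its factors complex conjugates. They are nonzero by Lemma 2.1. $\Box$

## 6 The Isomorphism Classes

The classification can now be read off.

**6.1 Theorem.** *In the setting of Definition 3.1, let $W$ be an irreducible $T$-module with endpoint $r$, dual endpoint $t$ and diameter $d$. Let $W'$ be another, with corresponding parameters $r',t',d'$. The following are equivalent.*

*(i) $W\cong W'$ as $T$-modules.*

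*(ii) $(t,d)=(t',d')$.*

*(iii) $(r,t)=(r',t')$.*

*(iv) $W$ and $W'$ have the same intersection matrix.*

*(v) $t=t'$, and $W$ and $W'$ have the same dual intersection matrix.*

*Proof.* An isomorphism maps $E_iW$ onto $E_iW'$ and preserves dimension, so (i) implies (ii). Conditions (ii), (iii) are equivalent by Lemma 3.2. If (iii) holds, then by Theorem 4.2(ii) the generators $A,A^*$ act on $W$ and $W'$ by the same matrices. This gives (i) and (iv). The intersection matrix has order $d+1$, and its row sums equal $\theta_t$ because $v=\sum_iE_i^*v$ and $Av=\theta_tv$. So (iv) implies (ii). Finally, (iii) implies (v) by Theorem 5.2, and (v) implies (ii) on comparing the orders of the matrices. $\Box$

## 7 The Multiplicities

Decompose $V$ into irreducible $T$-modules. For $(r,t)\in\Lambda$, let $n(r,t)$ be the number of summands with endpoint $r$ and dual endpoint $t$. This is the number written $\mathit{mult}(t,D-r)$ in [4]. For $0\le j\le D$ put
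$$e_j(z)=\prod_{0\le h\le D,\ h\ne j}\frac{z-\theta_h}{\theta_j-\theta_h},$$
so that $E_j=e_j(A)$.

**7.1 Theorem.** *In the setting of Definition 3.1, for all $(i,j)\in\Lambda$,*
$$\frac{k_im_j}{|X|}=\sum_{\substack{(r,t)\in\Lambda\\ r\le i,\ t\le j}}n(r,t)\,\big[e_j(B(r,t))\big]_{ii}.\tag{9}$$
*If $n(i,j)\ne0$, then its coefficient in (9) is positive. Consequently these equations determine all the multiplicities.*

*Proof.* The left side is $\operatorname{tr}(E_i^*E_j)$, since this trace is the sum of $k_i$ diagonal entries of $E_j$. Let $W$ be a summand with parameters $(r,t)$. If $r>i$ or $t>j$, then $E_i^*E_j$ vanishes on $W$. Otherwise its trace on $W$ is $[e_j(B(r,t))]_{ii}$, by Theorem 4.2(ii). Summing over $W$ gives (9).

If $(r,t)=(i,j)$, then $E_j$ acts on $W$ as the orthogonal projection onto $\mathbb Cv$, with $v$ as in Theorem 4.2(ii). The trace on $W$ is then $\|E_r^*v\|^2/\|v\|^2>0$.

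Now use induction on $i+j$. If the coefficient of $n(i,j)$ in (9) is zero, then $n(i,j)=0$. Otherwise (9) expresses $n(i,j)$ in terms of multiplicities already found. $\Box$

**7.2 Corollary.** *In the setting of Definition 3.1,*
$$T\cong\bigoplus_{(r,t)\in\Lambda,\ n(r,t)\ne0}\operatorname{Mat}_{D-r+1}(\mathbb C).$$
*The algebra $T$ and its action on $V$ are determined up to isomorphism by the intersection numbers of $Y$.*

*Proof.* The algebra $T$ acts faithfully and semisimply on $V$, so the decomposition follows from Wedderburn's theorem and Theorem 6.1. The intersection numbers determine which orderings are Q-polynomial, and for each of them the numbers $|X|,k_i,m_i,\theta_i,\theta_i^*$. Only these numbers enter Theorems 4.2 and 7.1. $\Box$

This completes the proof of the structure theorem. It remains to recover the recurrence in the form stated in [4, Theorem 16.7]. Its range of summation reflects the following inequality of Caughman [3, Lemma 7.1].

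**7.3 Lemma.** *An irreducible $T$-module $W$ with endpoint $r$ and dual endpoint $t$ satisfies $r\le2t$.*

*Proof.* Suppose $r>2t$. Put $g(z)=\prod_{h=1}^{2t}(z-\theta_h)$ and $G=\sum_{h=0}^Dg(\theta_h)A_h^*$. Then $G$ is diagonal, with $G_{yy}=|X|\,g(A)_{xy}$. By (1), $g(A)$ is a linear combination of $A_0,\dots,A_{2t}$. So $G$ is a linear combination of $E_0^*,\dots,E_{2t}^*$, and $GW=0$. But $E_tA_h^*E_t=0$ for $h>2t$, so $E_tGE_t=g(\theta_0)E_t$, which is nonzero on $W$. $\Box$

**7.4 Theorem.** *In the setting of Definition 3.1, let $\Upsilon=\{(r,t)\in\Lambda: r\le 2t\}$. For $(r,t)\in\Upsilon$ and $d=D-r$,*
$$m_t\prod_{h=t}^{t+d-1}b_h^*c^*_{t+d-h}=\sum_{(r',t')}n(r',t')\prod_{h=t}^{t+d-1}B^*(r',t')_{h,h+1}\,B^*(r',t')_{h+1,h},\tag{10}$$
*where the sum is over the $(r',t')\in\Upsilon$ with $t'\le t$ and $t+d\le t'+D-r'$. If $n(r,t)\ne0$, then its coefficient in (10) is positive.*

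*Proof.* We compute the trace of $Z=E_tA^{*d}E_{t+d}A^{*d}$ in two ways. On a summand $W$ with parameters $(r',t')$, the matrix $Z$ vanishes unless $E_tW$ and $E_{t+d}W$ are both nonzero. In that case its trace is $(C^d)_{t,t+d}(C^d)_{t+d,t}$, where $C=B^*(r',t')$. Since $C$ is tridiagonal, this is the product on the right of (10). By Lemma 7.3, the right side of (10) is therefore $\operatorname{tr}Z$.

Put $\gamma=c_1^*\cdots c_d^*$. By (2), $A^{*d}-\gamma A_d^*$ is a linear combination of the $A_h^*$ with $h<d$. For these $h$ we have $q^h_{t,t+d}=q^t_{h,t+d}=0$. So (3) gives
$$\operatorname{tr}Z=\gamma^2m_d\,q^d_{t,t+d}=\gamma^2m_t\,q^t_{d,t+d}.$$
For the same reason, $\gamma q^t_{d,t+d}$ is the coefficient of $A_t^*$ in $A^{*d}A^*_{t+d}$. By (2), this coefficient is $b_t^*\cdots b^*_{t+d-1}$. Hence $\operatorname{tr}Z$ equals the left side of (10). The last assertion follows from Corollary 5.3. $\Box$

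We close with an illustration of Theorem 7.1.

**7.5 Example.** For the folded 7-cube we have $|X|=64$, $k_1=7$, $m_1=21$, $(\theta_i)=(7,3,-1,-5)$ and $(\theta_i^*)=(21,9,1,-3)$. By (5),
$$B(1,1)=\begin{pmatrix}0&3&0\\ 5/3&0&4/3\\ 0&6&-3\end{pmatrix}.$$
The first two instances of (9) give $n(0,0)=1$ and $n(1,0)=0$. The instance $(i,j)=(1,1)$ reads $\frac{147}{64}=\frac{27}{64}+\frac5{16}\,n(1,1)$, so $n(1,1)=6$.

## References

[1] E. Bannai and T. Ito, *Algebraic Combinatorics I: Association Schemes*, Benjamin/Cummings, 1984.

[2] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[3] J. S. Caughman, The Terwilliger algebras of bipartite P- and Q-polynomial schemes, *Discrete Math.* 196 (1999), 65–95.

[4] J. S. Caughman, M. S. MacLean and P. M. Terwilliger, The Terwilliger algebra of an almost-bipartite P- and Q-polynomial association scheme, *Discrete Math.* 292 (2005), 17–44; arXiv:math/0508401. We follow the arXiv numbering. Numbered results of [3] and [5] are cited as quoted there.

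[5] B. V. C. Collins, The Terwilliger algebra of an almost-bipartite distance-regular graph and its antipodal 2-cover, *Discrete Math.* 216 (2000), 35–69.

[6] E. R. van Dam and M. A. Fiol, A short proof of the odd-girth theorem, arXiv:1205.0153.

[7] G. A. Dickie and P. M. Terwilliger, A note on thin P-polynomial and dual-thin Q-polynomial symmetric association schemes, *J. Algebraic Combin.* 7 (1998), 5–15.

[8] M. S. Lang and P. M. Terwilliger, Almost-bipartite distance-regular graphs with the Q-polynomial property, arXiv:math/0508435.

[9] K. Nomura and P. Terwilliger, Totally bipartite tridiagonal pairs, arXiv:1711.00332.

[10] P. Terwilliger, The subconstituent algebra of an association scheme (Part I), *J. Algebraic Combin.* 1 (1992), 363–388.
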